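\documentclass[aps,prd,reprint,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{Tetraquark Mass Spectra from the Unexpanded Spinless Salpeter Equation:\\ Two-Sided Bounds for Every Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-body spinless Salpeter equation with the Cornell potential is studied without expanding the kinetic energy. We prove that every level, for any radial and orbital quantum numbers and any mass ratio, lies within an explicit distance of the corresponding level of a local radial equation of Klein--Gordon type. For equal masses the result holds for $\alpha_s<3/4$. In terms of the constituent velocity $v$, the Salpeter level exceeds the local level by at most $O(v^5)$ for $S$ waves and $O(v^6)$ for higher waves. It lies below the local level by at most $O(v^8)$, and never does so for nodeless states. The uncertainty is therefore of higher order than the $p^4$ correction. For the diquark--antidiquark model of Baishya and Hazarika we enclose four ground-state masses in intervals of 4--5 MeV, and the fully charmed $1P$ and $2S$ masses in intervals of 3 and 9 MeV. The ground states lie 0.29--0.48 GeV below the values reported for the same parameters.
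\end{abstract}

\maketitle

\section{INTRODUCTION}

Hadrons such as the $X(3872)$ \cite{Belle} and the $X(6900)$ \cite{LHCb} have made four-quark systems a central subject of heavy-flavor spectroscopy. A common model treats a tetraquark as a diquark and an antidiquark bound by the Cornell potential, with relativistic kinematics supplied by the spinless Salpeter equation. This equation is nonlocal, and analytical work usually replaces it by an approximation of unknown accuracy. A comparison with experiment then tests the model and the approximation together.

Baishya and Hazarika \cite{BH} recently obtained a tetraquark mass formula in this model. They expanded the kinetic energy through $p^4$ and minimized over exponential trial functions. The truncated Hamiltonian is unbounded below, so this procedure gives no bound on the Salpeter masses.

Rigorous upper bounds for all levels are available from the Rayleigh--Ritz method \cite{Laguerre} and from constant auxiliary fields \cite{AFM}. Lower bounds are harder to obtain. Those of Refs.~\cite{HLS1,HLS2,Brau,secant} concern the ground state, and the Cornell bound of Ref.~\cite{HLS2} does not become exact in the nonrelativistic limit. Conditional limits also follow from an equation for the coupling dependence of the energy \cite{Brau2}. The closest earlier result is that of Hall and Lucha \cite{HL}, preceded in the Coulomb case by Martin and Roy \cite{MR}. They proved that the Klein--Gordon ground state is a lower bound to the one-body Salpeter ground state for a class of potentials vanishing at infinity. They excluded confining potentials, for which the Klein--Gordon equation has no discrete spectrum.

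In this work we treat confinement, unequal masses and all excitations, and we bound the error on both sides. The Salpeter levels $M_{n\ell}$ are shown to obey
\[
K_{n\ell}-\delta^-\le M_{n\ell}\le K_{n\ell}+\delta^+ ,
\]
where $K_{n\ell}$ is the level of a cut-off two-body Klein--Gordon equation and $\delta^\pm$ are explicit. The width is $O(v^5)$ or smaller, whereas the binding energy is $O(v^2)$ and the $p^4$ correction is $O(v^4)$. We know of no earlier analytical enclosure of the Salpeter--Cornell spectrum that resolves this correction.

The proof writes the square roots as a local problem with one extra coordinate, a standard device \cite{CS}, and then makes a Born--Oppenheimer reduction in that coordinate. Such reductions are known to bracket molecular ground states \cite{BE}, and they give two-sided asymptotics for Robin Laplacians \cite{Robin}. The additional steps needed here are a non-asymptotic lower bound for excited states and a treatment of the Coulomb singularity, where the reduction is not adiabatic.

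Section~II develops the formalism and proves the mass formula. Section~III applies it to tetraquarks, and Sec.~IV concludes. The integrals and the data needed to check the masses are in the appendices.

\section{FORMALISM}

\subsection{The Hamiltonian and Potential}

We consider
\begin{align}
H&=\sqrt{p^2+m_1^2}+\sqrt{p^2+m_2^2}+V(r),\label{H}\\
V(r)&=-\frac{\kappa}{r}+\sigma r+c,\qquad \kappa=\tfrac43\alpha_s ,
\end{align}
with $\kappa,\sigma>0$ and $0<m\equiv m_1\le m_2$. Kato's inequality $1/r\le\frac\pi2|p|$ \cite{Herbst} shows that for $\kappa<4/\pi$ the form of $H$ is closed and bounded below on $H^{1/2}(\mathbb R^3)\cap L^2(r\,d^3r)$. The spectrum is discrete. We denote the eigenvalues in the partial wave $\ell$ by $M_{0\ell}\le M_{1\ell}\le\dots$, so that $2S$ means $n=1$, $\ell=0$. Radial functions are taken real, and a prime denotes $d/dr$.

\subsection{The Local Radial Equation}

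Let $\Delta=m_2^2-m_1^2$. For a total energy $W>\sqrt\Delta$, the two constituent energies are
\begin{equation}
\omega(W)=\frac{W^2-\Delta}{2W},\qquad \bar\omega(W)=W-\omega(W).
\end{equation}
They satisfy $\omega^2-m_1^2=\bar\omega^2-m_2^2$ and $\omega(m_1+m_2)=m$.

Choose any cutoff $\omega_0\in(0,m)$, define $W_0$ by $\omega(W_0)=\omega_0$, and set
\begin{equation}
\theta=\tfrac12\left(1+\Delta/W_0^2\right),\quad a=\theta\kappa,\quad s=\theta\sigma .
\end{equation}
We assume throughout that
\begin{equation}
a<\tfrac12 .\label{hyp}
\end{equation}
For equal masses $\theta=\frac12$, and Eq.~\eqref{hyp} reads $\alpha_s<3/4$. For any masses $\alpha_s\le3/8$ is sufficient. Differentiation gives, for $W\ge W_0$,
\begin{gather}
\tfrac12\le\partial_W\omega\le\theta,\qquad
\partial_W\omega^2=\frac{2\omega\bar\omega}{W}\ge\omega,\nonumber\\
0<\tfrac12\partial_W^2\omega^2=\tfrac14\left(1+3\Delta^2/W^4\right)\le\theta^2 .\label{facts}
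\end{gather}

For a trial mass $M$ we define
\begin{align}
\Omega_M(r)&=\omega\big(\max\{M-V(r),W_0\}\big),\nonumber\\
U_M(r)&=\frac{\ell(\ell+1)}{r^2}+m^2-\Omega_M(r)^2 .
\end{align}
The local equation is
\begin{equation}
L_Mu\equiv-u''+U_Mu=0,\qquad u\in H^1_0(0,\infty).\label{KG}
\end{equation}
Without the cutoff it has the two-body kinematics of Todorov \cite{Todorov}. The cutoff acts only in the classically forbidden region, where it removes the Klein paradox.

We have $\Omega_M\le{\rm const}+\kappa/2r$ and $\kappa<1$. By Hardy's inequality the form of $L_M$ is therefore closed and bounded below on $H^1_0$. Its essential spectrum starts at $m^2-\omega_0^2>0$. Each min--max value of $L_M$ is continuous and nonincreasing in $M$. It is negative for large $M$, and it is positive for $M\le c$ because then $\Omega_M^2\le\omega_0^2+\kappa^2/4r^2$. At a zero it decreases strictly, since $U_M$ decreases strictly near $r=0$.

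Hence for each $n\ge0$ there is exactly one mass $M=K_{n\ell}$ at which min--max value number $n$ vanishes. By Sturm's oscillation theorem, it is the mass at which Eq.~\eqref{KG} has a solution with $n$ nodes.

Let $\mu$ be the reduced mass. Convexity of $\omega^2$ gives $\Omega_M^2-m^2\ge2\mu(M-V-m_1-m_2)$. Therefore
\begin{equation}
K_{n\ell}\le M^{\rm NR}_{n\ell},\label{NR}
\end{equation}
where $M^{\rm NR}_{n\ell}$ is the level of $m_1+m_2+p^2/2\mu+V$.

\subsection{The Extended Wave Function}

We introduce a coordinate $y\in\mathbb R$ and put $m(y)=m_1$ for $y>0$ and $m(y)=m_2$ for $y<0$. For $k>0$,
\[
\int_0^\infty\!(g_y^2+k^2g^2)\,dy=k\,g(0)^2+\int_0^\infty\!(g_y+kg)^2dy .
\]
Apply this at each momentum $p$, with $k=\sqrt{p^2+m_i^2}$ on the two half-lines. It shows that the kinetic energy of a state $\psi$ is the minimum of
\[
\iint\left(|\nabla\Phi|^2+|\Phi_y|^2+m(y)^2|\Phi|^2\right)d^3r\,dy
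\]
over $\Phi\in H^1(\mathbb R^4)$ with $\Phi({\bf r},0)=\psi({\bf r})$. The minimizer depends linearly on $\psi$.

In the partial wave $\ell$, write $\Phi$ as $F(r,y)/r$ times a spherical harmonic. Then $\langle\psi|H-M|\psi\rangle$ is the minimum, at fixed $F(r,0)$, of
\begin{equation}
Q_M[F]=\int_0^\infty\!\Big[\|F'\|^2+\frac{\ell(\ell+1)}{r^2}\|F\|^2+h_{M-V(r)}[F]\Big]dr .
\end{equation}
Here $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(dy)$, and
\begin{equation}
h_W[g]=\int\left(g_y^2+m(y)^2g^2\right)dy-Wg(0)^2 .
\end{equation}

The form $h_W$ describes a delta well. It has the normalized eigenfunction
\begin{equation}
\chi_W(y)=N\begin{cases}e^{-\omega y},&y>0,\\ e^{\bar\omega y},&y<0,\end{cases}
\qquad N^2=\partial_W\omega^2 ,
\end{equation}
with eigenvalue $m^2-\omega^2$. Since $h_W\ge m^2$ on the codimension-one subspace $g(0)=0$, there is no other spectrum below $m^2$. Thus
\begin{equation}
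h_W[g]\ge m^2\|g\|^2-\omega^2(\chi_W,g)^2 .\label{gap}
\end{equation}
Appendix~\ref{appA} shows that
\begin{equation}
\|\partial_W\chi_W\|\le\frac{\partial_W\omega}{2\omega}.\label{rot}
\end{equation}

\subsection{Reduction to One Dimension}

\textbf{Lemma 1.} \emph{Let $\Lambda(r)>\sqrt\Delta$ be bounded, let $\lambda=\omega(\Lambda)$, and let $\ln\lambda$ be Lipschitz. Put}
\begin{align}
U^+_M={}&\frac{\ell(\ell+1)}{r^2}+m^2-\lambda^2+\frac{\lambda'^2}{4\lambda^2}\nonumber\\
&-(\partial_W\omega^2)(\Lambda)\,(M-V-\Lambda).
\end{align}
\emph{Suppose that $\int(f'^2+U_M^+f^2)\,dr\le0$ on an $(n+1)$-dimensional space of functions $f\in H^1_0$ with $\int rf^2dr<\infty$. Then $M_{n\ell}\le M$.}

\emph{Proof.} Take $F=f(r)\chi$ with $\chi=\chi_{\Lambda(r)}$. Because $(\chi,\chi')=0$, we have $\|F'\|^2=f'^2+\|\chi'\|^2f^2$. Also
\[
h_{M-V}[\chi]=m^2-\lambda^2-N^2(M-V-\Lambda).
\]
Equation~\eqref{rot} now gives $Q_M[F]\le\int(f'^2+U_M^+f^2)\,dr$. The traces $F(r,0)=Nf$ form an $(n+1)$-dimensional space on which $H-M\le0$. The min--max principle completes the proof. $\square$

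\medskip
\textbf{Lemma 2.} \emph{(i) $M_{0\ell}\ge K_{0\ell}$.}

\emph{(ii) Suppose that $\int_0^{r_*}(g'^2+U_Mg^2)\,dr\ge0$ for all $g\in H^1(0,r_*)$ with $g(0)=0$. Put $\tau=|\Omega_M'|/2\Omega_M$ and}
\begin{equation}
q_M^-[f]=\int_{r_*}^\infty\Big[\frac{f'^2}{1+\tau^2/m^2}+U_Mf^2\Big]dr .
\end{equation}
\emph{If $q_M^-$ is negative definite on no $(n+1)$-dimensional subspace of $H^1(r_*,\infty)$, then $M_{n\ell}\ge M$.}

\emph{Proof.} Let $\chi=\chi_W$ with $W=\max\{M-V(r),W_0\}$. Decompose $F=f\chi+G$ with $f=(\chi,F)$. Since $h_W$ decreases with $W$, Eq.~\eqref{gap} gives
\begin{equation}
Q_M[F]\ge\int_0^\infty\left[\|F'\|^2+U_M\|F\|^2+\Omega_M^2\|G\|^2\right]dr .\label{vec}
\end{equation}
The first two terms are the form of $L_M$ evaluated on $F(\cdot,y)$ and integrated over $y$. This is nonnegative for $M=K_{0\ell}$, which proves (i).

In case (ii), the part of Eq.~\eqref{vec} with $r<r_*$ is nonnegative for the same reason. For $r>r_*$ the integrand is at least
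\[
\|F'\|^2+m^2\|G\|^2+U_Mf^2 .
\]
We have $f'=(\chi,F')+(\chi',G)$, and $\|\chi'\|\le\tau$ by Eq.~\eqref{rot}. The Cauchy--Schwarz inequality then yields
\[
f'^2\le\left(1+\tau^2/m^2\right)\left(\|F'\|^2+m^2\|G\|^2\right).
\]
Hence $Q_M[F]\ge q_M^-[f]$.

If $M_{n\ell}<M$, then $Q_M$ is negative definite on the span of the minimizing extensions of the first $n+1$ eigenfunctions. The linear map $F\mapsto f|_{(r_*,\infty)}$ is then injective on this span, and $q_M^-$ is negative definite on its image. This contradicts the assumption. $\square$

\medskip
The radius $r_*$ keeps the correction $\tau^2/m^2$ away from the origin, where it diverges.

\subsection{Mass Calculation}

Fix $n$ and $\ell$. Write $K=K_{n\ell}$, and let $u$ be the solution of Eq.~\eqref{KG} at $M=K$, taken positive near $r=0$.

\subsubsection{Properties of the Radial Wave Function}

Choose any $w>m$ with
\begin{equation}
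w\ge m+\theta\,(K-c-m_1-m_2).\label{w}
\end{equation}
Equation~\eqref{facts} implies $\Omega_K\le w+a/r$. Define $\gamma$, $\rho>0$ and $b$ by
\begin{gather}
\gamma=\tfrac12+\sqrt{(\ell+\tfrac12)^2-a^2},\nonumber\\
\tfrac14(w^2-m^2)\rho^2+2wa\rho=2\gamma,\qquad b=\frac{\gamma\rho}{\gamma+1}.\label{rho}
\end{gather}

For $0<\rho_1\le\rho$ let $\tilde u=r^\gamma(\rho_1-r)$. On $(0,\rho_1)$,
\begin{align*}
\frac{\tilde u''}{\tilde u}&=\frac{\gamma(\gamma-1)}{r^2}-\frac{2\gamma}{r(\rho_1-r)}\\
&\le\frac{\gamma(\gamma-1)}{r^2}-\frac{2wa}{r}-(w^2-m^2)\le U_K .
\end{align*}
The Wronskian $u'\tilde u-u\tilde u'$ is therefore nondecreasing as long as $u>0$. Its quotient by $r$ is integrable at the origin by Hardy's inequality, so it starts from zero. It follows that
\begin{equation}
u/\tilde u\ \text{ is positive and nondecreasing on }(0,\rho_1).\label{mono}
\end{equation}
Taking $\rho_1=\rho$ shows that $u'>0$ on $(0,b)$.

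Next define the radii $r_t<R$ by
\begin{equation}
K-V(r_t)=m_1+m_2,\qquad K-V(R)=W_0 .\label{radii}
\end{equation}
For $r>r_t$ we have $U_K>0$, so $(uu')'>0$. Since $uu'$ is integrable,
\begin{equation}
uu'<0\quad\text{for } r\ge r_t .\label{tail}
\end{equation}
In particular $r_t\ge b$, and all nodes of $u$ lie below $r_t$.

\subsubsection{Lower Limit on the Mass}

Put
\begin{equation}
\epsilon=\frac{(s+a/b^2)^2}{4m^2\omega_0^2},\qquad
\delta^-=2\epsilon\left(w-m+\frac ab\right),\label{dm}
\end{equation}
and let $M=K-\delta^-$. We apply Lemma~2(ii), taking for $r_*$ the first zero of $u'$. Then $r_*\ge b$.

On $(0,r_*)$ the function $u$ is a positive zero mode of $L_K$ with a Neumann condition at $r_*$. It is therefore the ground state there. Since $U_M\ge U_K$, the first hypothesis of the lemma holds.

On $(r_*,\infty)$ we have $\tau^2/m^2\le\epsilon$, and we claim that
\begin{equation}
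(1+\epsilon)U_M\ge U_K .
\end{equation}
This is clear where $U_M\ge0$. Where $U_M<0$ we have $\Omega_M>m$, and Eq.~\eqref{facts} gives $U_M-U_K\ge\delta^-\Omega_M$. At such points also
\[
-\epsilon U_M\le\epsilon(\Omega_M^2-m^2)\le2\epsilon\,\Omega_M(\Omega_M-m)\le\delta^-\Omega_M ,
\]
which proves the claim. Consequently
\[
(1+\epsilon)\,q_M^-[f]\ge\int_{r_*}^\infty(f'^2+U_Kf^2)\,dr .
\]
The right side is the form of $L_K$ on $(r_*,\infty)$ with a Neumann condition. Its zero mode $u$ has $n$ nodes, so it has exactly $n$ negative eigenvalues. Lemma~2 gives $M_{n\ell}\ge K-\delta^-$.

\subsubsection{Upper Limit on the Mass}

Put $d=1/(4\omega_0)$ and $\rho_1=\min\{\rho,r_t\}$, and define
\begin{align}
\eta(r)&=\frac{a^2d^2}{r^2(r+d)^2}+\frac1{4\omega_0^2}\Big[s+\frac{a}{(r+d)^2}\Big]^2,\nonumber\\
\bar\eta&=\frac{\int_0^{\rho_1}\eta\,r^{2\gamma}(\rho_1-r)^2dr}{\int_0^{\rho_1}r^{2\gamma}(\rho_1-r)^2dr},\nonumber\\
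\delta^+&=\frac1{\omega_0}\Big[\bar\eta+\frac{\pi^2}{4(R-r_t)^2}\Big].\label{dp}
\end{align}
We apply Lemma~1 with $M=K+\delta^+$ and
\[
\Lambda=\max\Big\{K-c+\frac{\kappa}{r+d}-\sigma r,\;W_0\Big\}.
\]
For $r\le R$ we have $0\le K-V-\Lambda\le\kappa d/[r(r+d)]$. Taylor's formula for $\omega^2$ about $\Lambda$, together with Eq.~\eqref{facts}, gives
\begin{equation}
U^+_M\le U_K+\eta-\omega_0\delta^+\qquad(r\le R).\label{Up}
\end{equation}

Let $u_0,\dots,u_n$ be the restrictions of $u$ to its nodal intervals. Let $\xi=1$ for $r\le r_t$, $\xi=0$ for $r\ge R$, and
\[
\xi=\cos\frac{\pi(r-r_t)}{2(R-r_t)}
\]
in between. Set $f_j=\xi u_j$. Integration by parts and Eq.~\eqref{tail} give
\begin{align}
\int(f_j'^2+U_Kf_j^2)&=\int\xi'^2u_j^2\nonumber\\
&=-\int_{r_t}^R\left(\xi\xi''u_j^2+2\xi\xi'u_ju_j'\right)\nonumber\\
&\le\frac{\pi^2}{4(R-r_t)^2}\int f_j^2 .\label{cut}
\end{align}

It remains to show that
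\begin{equation}
\int(\eta-\bar\eta)f_j^2\,dr\le0 .\label{cheb}
\end{equation}
Since $\eta$ decreases, $\eta-\bar\eta$ changes sign once, at some $\hat r<\rho_1$. This settles $j\ge1$, because the first node is not below $\rho_1$. For $j=0$, Eq.~\eqref{mono} shows that the integral is at most
\[
\frac{u(\hat r)^2}{\tilde u(\hat r)^2}\int_0^{\rho_1}(\eta-\bar\eta)\,\tilde u^2dr=0 .
\]

By Eqs.~\eqref{Up}--\eqref{cheb}, the form of Lemma~1 is nonpositive on each $f_j$. These functions live on disjoint intervals, so the same holds on their span. Hence $M_{n\ell}\le K+\delta^+$.

\subsection{Total Mass and Its Error}

\textbf{Theorem.} \emph{Assume Eq.~\eqref{hyp}. For all $n,\ell\ge0$,}
\begin{equation}
K_{n\ell}-\delta^-\le M_{n\ell}\le K_{n\ell}+\delta^+ ,\label{main}
\end{equation}
\emph{with $\delta^-$ and $\delta^+$ given by Eqs.~\eqref{dm} and \eqref{dp}. For $n=0$ one may replace $\delta^-$ by zero.}

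\emph{Let $\kappa=\kappa_0v$ and $\sigma=\sigma_0v^3$, with all other parameters and $n,\ell$ fixed. Then $w$ can be chosen so that, as $v\to0$,}
\begin{equation}
\delta^-=O(v^8),\qquad
\delta^+=\begin{cases}O(v^5),&\ell=0,\\ O(v^6),&\ell\ge1.\end{cases}
\end{equation}

This scaling is the nonrelativistic limit in which both parts of the Cornell potential contribute to the binding energy at order $v^2$.

\emph{Proof.} Equation~\eqref{main} was proved above, and the statement for $n=0$ is Lemma~2(i). Only the orders remain.

By scaling, $M^{\rm NR}_{n\ell}-c-m_1-m_2$ is proportional to $v^2$. Equation~\eqref{NR} thus allows $w-m=O(v^2)$. Equation~\eqref{rho} then gives $1/b=O(v)$, and $\rho_1,r_t\ge b$. Hence $\epsilon=O(v^6)$ and $\delta^-=O(v^8)$.

On $[r_t,R]$ we have $V'=O(v^3)$, while $V(R)-V(r_t)$ is fixed. Therefore $(R-r_t)^{-2}=O(v^6)$. Finally,
\[
\eta\le{\rm const}\left[s^2+a^2\min\{r^{-2},d^2r^{-4}\}\right].
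\]
For $\ell=0$ we have $\gamma=1-O(v^2)$, so that
\[
\bar\eta=O\big(s^2+a^2\rho_1^{-2\gamma-1}\big)=O(v^5).
\]
For $\ell\ge1$ we have $\gamma>1.9$, so that $\bar\eta=O(s^2+a^2\rho_1^{-4})=O(v^6)$. $\square$

\subsection{Remarks}

Equation~\eqref{main} does not require $v$ to be small. The constants in the order estimates do depend on $n$ and $\ell$, and the closed forms for $\delta^\pm$ lose precision when the momenta approach $m$.

For a pure Coulomb potential, the perturbative Salpeter $S$ levels contain a term of order $\kappa^5$ \cite{alpha5}, while the Klein--Gordon levels are even in $\kappa$. We therefore expect the power $v^5$ to be optimal, although we have not proved this.

\section{Results and discussion}

We use the parameters of Ref.~\cite{BH}: $\sigma=0.1~{\rm GeV}^2$, $c=-0.8$ GeV and its ground-state diquark masses $m_1=m_2=m$. We take $\alpha_s=0.20$, the value used there for the comparison with experiment. Then $a=2/15$ and $s=0.05~{\rm GeV}^2$.

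Table~\ref{tab1} gives the resulting intervals. The upper ends follow from Lemma~1 with explicit trial functions (Appendix~\ref{appB}). The lower ends follow from the Theorem and explicit lower bounds on $K_{n\ell}$ (Appendix~\ref{appC}). Only closed expressions are evaluated, and no differential equation is solved numerically.

\begin{table}[h]
\caption{\label{tab1}Intervals containing the exact eigenvalues of Eq.~\eqref{H} at $\alpha_s=0.20$ (in GeV). Reference~\cite{BH} takes the diquark masses for excited states from separate sources, so those entries are not compared.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
State & $m$ & Lower & Upper & Ref.~\cite{BH}\\
\hline
$1S\ \{cu\}\{\bar c\bar u\}$ & 2.036 & 3.511 & 3.515 & 3.858\\
$1S\ \{cs\}\{\bar c\bar s\}$ & 2.185 & 3.796 & 3.800 & 4.091\\
$1S\ \{cc\}\{\bar c\bar c\}$ & 3.204 & 5.763 & 5.768 & 6.120\\
$1S\ \{bb\}\{\bar b\bar b\}$ & 9.718 & 18.557 & 18.561 & 19.037\\
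$1P\ \{cc\}\{\bar c\bar c\}$ & 3.204 & 5.993 & 5.996 & --\\
$2S\ \{cc\}\{\bar c\bar c\}$ & 3.204 & 6.075 & 6.084 & --
\end{tabular}
\end{ruledtabular}
\end{table}

For the fully charmed ground state, Theorems 3 and 4 of Ref.~\cite{HLS2} give approximately $5.745$--$5.771$ GeV. The present interval is about five times narrower. Those theorems do not apply to the excited states.

The four ground-state masses of Ref.~\cite{BH} exceed the exact eigenvalues by 0.29--0.48 GeV. The reason lies in the expectation values used there. For a normalized exponential $e^{-\beta r}$, the averages of $p^2$, $1/r$, $r$, $c$ and $p^4$ are
\[
\beta^2,\quad\beta,\quad\frac{3}{2\beta},\quad c,\quad5\beta^4 .
\]
The mass formula of Ref.~\cite{BH} instead contains $\beta^2/\pi$, $\beta/\pi$, $6/\pi\beta$, $2c/\pi$ and $-2\beta^4/\pi$.

This changes the comparison with experiment. With the stated parameters, the $\{cu\}\{\bar c\bar u\}$ ground state is more than 350 MeV below the $X(3872)$. The reported agreement within 13 MeV is therefore not a property of the Hamiltonian. A larger $\alpha_s$ cannot restore it, because every level decreases with $\alpha_s$.

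The constant $c$ can be refitted, but the splittings do not depend on it. For the fully charmed system they are
\begin{align}
225~{\rm MeV}&\le M(1P)-M(1S)\le233~{\rm MeV},\nonumber\\
307~{\rm MeV}&\le M(2S)-M(1S)\le321~{\rm MeV}.
\end{align}
At $c=-0.8$ GeV all three states lie more than 0.8 GeV below the $X(6900)$. These statements concern the model Hamiltonian. They do not include spin forces, the size of the diquarks or coupling to meson pairs.

\section{Conclusion}

Every level of the two-body Salpeter--Cornell Hamiltonian obeying Eq.~\eqref{hyp} is given by one local radial equation, up to an explicit two-sided error. The result extends the Klein--Gordon ground-state bound to confinement and unequal masses. It extends it to all radial excitations at a cost of $O(v^8)$, and it adds an upper bound within $O(v^5)$ for $S$ waves and $O(v^6)$ otherwise.

For the six tetraquark states considered, the masses of the model are now fixed to better than 10 MeV. The much larger differences from experiment must be attributed to the parameters, the state assignments or the dynamics omitted from the model.

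\appendix

\section{Details of the Transverse Integrals}
\label{appA}

Let $t=\bar\omega/W=\partial_W\omega\in[\frac12,1)$ and $P=t(1-t)$. We have $\partial_W\ln\chi_W=\partial_W\ln N-X$, where $X=ty$ for $y>0$ and $X=(1-t)|y|$ for $y<0$. Since $\chi_W$ is normalized, $\|\partial_W\chi_W\|^2$ is the variance of $X$ in the measure $\chi_W^2dy$.

The two half-lines carry the weights $t$ and $1-t$. Therefore
\begin{align*}
\langle X\rangle&=\frac{t^3+(1-t)^3}{2PW}=\frac{1-3P}{2PW},\\
\langle X^2\rangle&=\frac{t^5+(1-t)^5}{2P^2W^2}=\frac{1-5P+5P^2}{2P^2W^2}.
\end{align*}
The variance is $(1-4P+P^2)/4P^2W^2$, whereas $(\partial_W\omega/2\omega)^2=t^4/4P^2W^2$. Equation~\eqref{rot} follows from
\[
t^4-(1-4P+P^2)=(2t-1)(1-t)^2\ge0 .
\]

\section{Upper Values of the Tetraquark Masses}
\label{appB}

In this appendix and the next the masses are equal, all numbers are in powers of GeV, and
\[
z=\frac{M-c}2,\quad Z=z+\frac ar-sr,\quad {\cal E}=z^2-m^2-2as .
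\]
For normalized $f$, the form of Lemma~1 equals $S+\langle\zeta\rangle-{\cal E}$, where
\begin{align*}
S&=\Big\langle p^2-\frac{a^2}{r^2}-\frac{2za}r+2zsr-s^2r^2\Big\rangle,\\
\zeta&=(Z-\lambda)^2+\frac{\lambda'^2}{4\lambda^2}.
\end{align*}

Choose $\lambda=[z+a/(r+d)]e^{-sr/z}$, now with $d=1/(4z)$. Then
\begin{gather*}
-\frac{s^2r^2}{2z}\le Z-\lambda\le\frac{ad}{r(r+d)}+\frac{as}z,\\
\frac{|\lambda'|}{\lambda}\le\frac1z\Big[s+\frac a{(r+d)^2}\Big].
\end{gather*}
It follows that
\begin{align}
\zeta&\le\zeta_0+\frac{as(1+a)}{2z^2r^2}+\frac{s^2(1+4a^2+s^2r^4)}{4z^2},\label{zeta}\\
\zeta_0&=\frac{a^2d^2}{r^2(r+d)^2}+\frac{a^2}{4z^2(r+d)^4}.\nonumber
\end{align}
For $\ell=0$ we use $\langle\zeta_0\rangle\le(7a^2/12z)\sup(f^2/r^2)$. For $\ell=1$ we use $\zeta_0\le5a^2/(16z^2r^4)$.

The nodeless trial functions are $f_0\propto r^{\ell+1}e^{-(\beta r)^\nu/2}$, as in Ref.~\cite{HLS2} for $\ell=0$. Their moments are
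\begin{align*}
\langle r^k\rangle&=\beta^{-k}\,\frac{\Gamma((2\ell+3+k)/\nu)}{\Gamma((2\ell+3)/\nu)},\\
\langle p^2\rangle&=\tfrac14(2\ell+1)(2\ell+1+\nu)\langle r^{-2}\rangle .
\end{align*}
For $\ell=0$, $\sup(f_0^2/r^2)=\nu\beta^3/\Gamma(3/\nu)$.

For the $2S$ state we take $\nu=3/2$ and add the orthonormal function $f_1=[2-(\beta r)^{3/2}]f_0/\sqrt2$, for which the supremum is twice as large. The matrix elements, divided by the corresponding $f_0$ averages, are
\[
\begin{array}{c|cccccc}
 & p^2 & r^{-2} & r^{-1} & r & r^2 & r^4\\ \hline
9\,\langle1|\cdot|1\rangle & 20&11&8&14&23&53\\
3\sqrt2\,\langle0|\cdot|1\rangle & 4&4&2&-2&-4&-8
\end{array}
\]
On this two-dimensional space we bound $S$ by the larger eigenvalue of its matrix. We bound the positive operator in Eq.~\eqref{zeta} by its trace.

Table~\ref{tab2} shows that $S+\langle\zeta\rangle<{\cal E}$ at each upper value in Table~\ref{tab1}.

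\begin{table}[h]
\caption{\label{tab2}Data for the upper values. The entries for $S$ and $\langle\zeta\rangle$ are upper bounds, and ${\cal E}$ is rounded down.}
\begin{ruledtabular}
\begin{tabular}{lcccrcr}
State & $z$ & $\nu$ & $\beta$ & $S$ & $\langle\zeta\rangle$ & ${\cal E}$\\
\hline
$1S\ cu$ & 2.1575 & 3/2 & 0.70 & 0.49283 & 0.00318 & 0.49617\\
$1S\ cs$ & 2.3000 & 3/2 & 0.72 & 0.49915 & 0.00318 & 0.50244\\
$1S\ cc$ & 3.2840 & 3/2 & 0.86 & 0.50076 & 0.00344 & 0.50570\\
$1S\ bb$ & 9.6805 & 5/4 & 2.20 & $-0.75797$ & 0.01168 & $-0.74078$\\
$1P\ cc$ & 3.3980 & 3/2 & 0.74 & 1.26614 & 0.00022 & 1.26745\\
$2S\ cc$ & 3.4420 & 3/2 & 0.72 & 1.56016 & 0.00573 & 1.56841
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Lower Values of the Tetraquark Masses}
\label{appC}

We use Barta's argument \cite{Barta}. Suppose that $g$ has $n$ zeros in $(0,\infty)$ and that $U_M\ge g''/g$ away from them. For $f$ compactly supported away from these zeros and the origin,
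\[
\int(f'^2+U_Mf^2)\,dr\ge\int g^2\,[(f/g)']^2dr\ge0 .
\]
By density, $L_M\ge0$ on a subspace of codimension $n$. Hence $K_{n\ell}\ge M$.

For $n=0$ take
\[
g=r^\gamma\exp\Big(-\int_0^rY\Big),\qquad Y=Y_0+\frac{Ar}{1+Cr},
\]
with $Y_0=za/\gamma$, and put $\hat\gamma=\gamma$. For $n=1$ multiply this $g$ by $r_1-r$, and instead set
\[
Y_0=\frac{za}\gamma-\frac1{r_1},\qquad\hat\gamma=\gamma+\frac1{1+Cr_1}.
\]
In that case $A$ is fixed by $Y(r_1)=\gamma/r_1$, which removes the pole of $g''/g$ at $r_1$.

Let $x=Cr$ and $Y_\infty=Y_0+A/C$. Where $Z\ge\omega_0$, direct differentiation gives
\begin{align}
(1+x)^2&\Big(U_M-\frac{g''}g\Big)
=(1+x)^2\Big(\frac{2zsx}C-\frac{s^2x^2}{C^2}-{\cal E}\Big)\nonumber\\
&-(Y_0+Y_\infty x)^2+A\left[1+2\hat\gamma(1+x)\right].\label{quartic}
\end{align}
This region is contained in $0<x\le Cz/s$. We write the right side as $\sum_{j=0}^4c_jx^j$. Table~\ref{tab3} lists the coefficients, rounded down.

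In each row $c_0\ge0$. The cubic $c_1+c_2x+c_3x^2+c_4x^3$ is positive at $x=0$, at its local minimum and at $x=Cz/s$. It is therefore positive on the whole interval.

Where $Z<\omega_0$, we have $g''/g\le\ell(\ell+1)/r^2+Y_\infty^2$. There it suffices that $Y_\infty^2\le m^2-\omega_0^2$. This holds with $\omega_0=0.4$ in the five nodeless rows and with $\omega_0=2$ in the $2S$ row.

\begin{table*}[t]
\caption{\label{tab3}Data for the lower values, with $M=2z+c$. The last column is a lower bound on the cubic at its local minimum. In the $2S$ row $r_1=1.988$, and $A$ is determined by $r_1$.}
\begin{ruledtabular}
\begin{tabular}{lcccccccccc}
State & $z$ & $A$ & $C$ & $Y_\infty^2\le$ & $c_0$ & $c_1$ & $c_2$ & $c_3$ & $c_4$ & Minimum\\
\hline
$1S\ cu$ & 2.1555 & 0.1935 & 0.115 & 3.91 & 0 & 0.1228 & $-0.8298$ & 1.4962 & $-0.1891$ & 0.003\\
$1S\ cs$ & 2.2980 & 0.1993 & 0.115 & 4.19 & 0 & 0.1268 & $-0.8682$ & 1.6201 & $-0.1891$ & 0.006\\
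$1S\ cc$ & 3.2815 & 0.2321 & 0.115 & 6.08 & 0 & 0.1348 & $-1.0420$ & 2.4754 & $-0.1891$ & 0.023\\
$1S\ bb$ & 9.6785 & 0.3198 & 0.095 & 21.91 & 0 & 0.0718 & $-1.0296$ & 9.6338 & $-0.2771$ & 0.044\\
$1P\ cc$ & 3.3965 & 0.2624 & 0.115 & 6.30 & 0 & 0.3458 & $-1.8337$ & 2.5754 & $-0.1891$ & 0.010\\
$2S\ cc$ & 3.4380 & $0.34084\ldots$ & 0.140 & 5.76 & 0.0012 & 0.7500 & $-2.5097$ & 2.2006 & $-0.1276$ & 0.008
\end{tabular}
\end{ruledtabular}
\end{table*}

Lemma~2(i) now gives the first five lower values in Table~\ref{tab1}. The last row gives $K_{10}\ge6.076$, and it remains to bound $\delta^-$.

Drop the Coulomb term in Eq.~\eqref{NR} and use the second zero of the Airy function. This gives
\[
K_{10}-c-2m\le4.088\,(\sigma^2/m)^{1/3}<0.6 .
\]
Hence $w=3.504$ satisfies Eq.~\eqref{w}. Equations~\eqref{rho} and \eqref{dm} then give $\rho>1.25$, $b>0.619$, $\epsilon<9.65\times10^{-4}$ and $\delta^-<0.001$. Therefore $M_{10}\ge6.075$.

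\end{document}
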